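\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbb U}
\newcommand{\Lo}{\mathbb L}
\newcommand{\Hh}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\WPC}{{\rm WPC}}
\newcommand{\id}{{\rm id}}
\newcommand{\loc}{{\rm loc}}

\title[The $p$-Weil--Petersson curves for $0<p<\infty$]
{Parametrization of the $p$-Weil--Petersson curves for $0<p<\infty$:
the image and bounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The map $\gamma\mapsto\log\gamma'$ is known to embed the space of $p$-Weil--Petersson embeddings of the real line biholomorphically into a Besov space when $p\ge1$. We prove this for every $0<p<\infty$, and show that the image consists of all Besov functions $w$ for which a primitive of $e^w$ is injective. Bounded sets in the Bers coordinates correspond exactly to those bounded sets in the image that stay away from its boundary. This confirms two statements expected by Wei and Matsuzaki. For $p<1$, the summability must be imposed on local averages of the complex dilatation: we show that plain $p$-integrability defines the same Teichm\"uller space for all $p\le1$.
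\end{abstract}

\maketitle

\section{Introduction}

The Weil--Petersson Teichm\"uller space $T_2$ was introduced by Cui \cite{Cu}, and its geometry was developed by Takhtajan and Teo \cite{TT}. Shen \cite{Sh} characterized its elements $h$ by the condition $\log h'\in H^{1/2}$. Shen and Wu \cite{SW} studied the associated curves through their arc-length parametrizations, and Bishop \cite{Bi} found many geometric descriptions of these curves. The spaces $T_p$ with other exponents $p\ge1$ were treated in \cite{Gu,TS,WM1}.

Wei and Matsuzaki \cite{WM} organized this theory by simultaneous uniformization. Let $\U$ and $\Lo$ be the upper and lower half-planes. They identified the space $\WPC_p$ of normalized $p$-Weil--Petersson embeddings $\gamma:\R\to\C$ with $T_p(\U)\times T_p(\Lo)$. For $p>1$, they proved that $L(\gamma)=\log\gamma'$ is a biholomorphic map onto a domain in the Besov space $B_p$. Building on \cite{MW}, Matsuzaki \cite[Theorem 1.2]{Ma} extended this theorem to $p=1$. The Besov spaces $B_p=\dot B^{1/p}_{p,p}\cap{\rm BMO}$ are defined for all $p>0$, however, and they describe the Hankel operators of Schatten class in this whole range (see \cite{Pe}). In the present paper, we establish the correspondence for all these exponents and determine its image.

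Let $\M_p(\U)$ be the set of Beltrami coefficients $\mu$ on $\U$ for which
\begin{equation}\label{norm}
\|\mu\|_p^p=\int_{\U}|\mu|^p\frac{dxdy}{y^2}\quad(p\ge1),\qquad
\|\mu\|_p^p=\sum_Q\Big(\int_Q|\mu|\frac{dxdy}{y^2}\Big)^p\quad(p\le1)
\end{equation}
is finite, where $Q$ runs over the Whitney squares of $\U$. Let $T_p(\U)$ be its quotient by the Teichm\"uller equivalence, and define $\M_p(\Lo)$ and $T_p(\Lo)$ likewise. A \emph{$p$-Weil--Petersson embedding} is the restriction to $\R$ of a quasiconformal homeomorphism of $\C$ whose complex dilatation lies in $\M_p(\U)\times\M_p(\Lo)$. It is normalized if it fixes $0$ and $1$. For $w\in B_p$, we set
$$
\gamma_w(x)=\int_0^xe^{w(t)}dt,\qquad
\Omega_p=\{w\in B_p\mid \gamma_w\text{ is injective}\}.
$$
The following theorem is proved in Section 5.

\begin{theorem}\label{main}
Let $0<p<\infty$. Every $p$-Weil--Petersson embedding $\gamma$ is locally absolutely continuous with $\log\gamma'\in B_p$. The set $\Omega_p$ is a contractible domain in $B_p$, and
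$$
L:\WPC_p\cong T_p(\U)\times T_p(\Lo)\to\Omega_p
$$
is a biholomorphic homeomorphism onto $\Omega_p$. It restricts to a real-analytic equivalence between $T_p$ and the space $B_p^{\R}$ of real-valued functions in $B_p$.
\end{theorem}

For $p<1$, the complex structure of $T_p$ is modeled on a quasi-Banach space, and its construction is part of the proof. The theorem has no literal extension to $p=\infty$, because quasisymmetric homeomorphisms can be singular \cite{BA}. Concerning the image, the arc-length parametrizations in $\Omega_2$ were described by the chord-arc condition in \cite[Theorem 2.2]{SW}; see also the remark after \cite[Theorem 5.1]{WM} for $p>1$. For closed curves in $H^{3/2}$ parametrized by arc-length, Blatt \cite{Bl} observed that injectivity implies the chord-arc condition.

At the end of \cite[Section 6]{WM}, two statements on the Weil--Petersson distance are left open for $p>1$: (a) $L$ maps bounded subsets of $\WPC_p$ to bounded sets; (b) $L^{-1}$ maps bounded subsets of $B_p^{\R}$ to bounded sets. We prove both by characterizing the bounded sets. A subset of the group $T_p$ is called \emph{bounded} if, for every neighborhood $V$ of the identity, it is contained in some power $V^n$. For $p\ge1$, this is boundedness in the $p$-Weil--Petersson distance. We measure the injectivity of $\gamma_w$ by
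$$
\tau(w)=\inf_I\Big|\frac1{|I|}\int_Ie^{w(t)-w_I}dt\Big|,
$$
where $I$ runs over the bounded intervals and $w_I$ is the mean of $w$ on $I$.

\begin{theorem}\label{bounded}
Let $0<p<\infty$. The following are equivalent for $S\subset\WPC_p$.
\begin{enumerate}
\item[(i)] The projections of $S$ to $T_p(\U)$ and $T_p(\Lo)$ are bounded.
\item[(ii)] $L(S)$ is bounded in $B_p$, and $\inf_{w\in L(S)}\tau(w)>0$.
\item[(iii)] $L(S)$ is bounded in $B_p$ and has positive distance from $B_p\setminus\Omega_p$.
\end{enumerate}
In particular, the bounded subsets of $T_p$ correspond exactly to those of $B_p^{\R}$.
\end{theorem}

Quantitative comparisons of other energies of circle homeomorphisms have recently been obtained by Fan, Viklund and Wang \cite{FVW} for $p=2$, and by Martin and Yao \cite{MY} for $p>1$.

One could also use the first formula in \eqref{norm} for $p<1$. That definition appears in \cite{WM1}, and Alberge and Brakalova \cite{AB} proved that the resulting homeomorphisms are continuously differentiable. We show in the Appendix that it does not produce new spaces, which is the reason for our choice in \eqref{norm}.

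\begin{theorem}\label{collapse}
Every class in $T_1(\U)$ has a representative that vanishes outside a set of finite hyperbolic area. Hence, for each $0<p\le1$, the classes of the Beltrami coefficients with $\int_\U|\mu|^py^{-2}dxdy<\infty$ form exactly $T_1(\U)$.
\end{theorem}

The proofs in \cite{WM,Ma} pass through conformal welding and composition operators on $B_p$. We use instead Dyn'kin's method of pseudoanalytic extension \cite{Dy1}, which describes a function on $\R$ by the size of $\bar\partial$ of an extension to $\C$. Dyn'kin \cite{Dy2} also estimated conformal maps by local means of the dilatation, and the use of explicit quasiconformal extensions to obtain holomorphic dependence goes back to Semmes \cite{Se}. In Section 3, we construct a pseudoanalytic extension of $\log\gamma'$ by averaging logarithms of difference quotients. In Section 4, we go backwards by gluing local holomorphic primitives. The results of \cite{WM,Ma} are not assumed. Section 6 contains the proof of Theorem \ref{bounded}, together with the Coifman--Meyer theorem for all $p>0$.

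\section{The Teichm\"uller space and the Besov space for $0<p<\infty$}

We fix $0<p<\infty$ and set
$$
q=\max\{p,2\},\qquad N=\lfloor1/p\rfloor+1,\qquad\varepsilon=1/(2q).
$$
We write $\Hh=\U\cup\Lo$, $z=x+iy$, $dA$ for the area measure, and $|\nabla F|=|\partial F|+|\bar\partial F|$. The constants in $\lesssim$ and $\asymp$ depend only on $p$. Constants such as $C_M$ also depend on their subscripts. Standard facts on quasiconformal maps can be found in \cite{AIM,Le}.

A \emph{Whitney square} is a square $Q=[x_Q,x_Q+\ell_Q]\times\pm[\ell_Q,2\ell_Q]$ lying above or below a dyadic interval. Let $z_Q=x_Q\pm i\ell_Q$ be its corner, and let $Q^*$ be the concentric open square of side $5\ell_Q/4$. If $Q^*$ meets $R^*$, then $Q$ meets $R$, and we call $Q$ and $R$ \emph{neighbors}. For a nonnegative sequence $a=(a_Q)$, put
$$
D(Q,R)=\ell_Q+\ell_R+|x_Q-x_R|,\qquad
(\K_{\alpha,\beta}a)_R=\sum_Q\frac{\ell_Q^\alpha\ell_R^\beta}{D(Q,R)^{\alpha+\beta}}a_Q.
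$$
Such a sequence varies slowly: its values at $R$ and $R'$ are comparable if $D(R,R')$ is at most a fixed multiple of $\min\{\ell_R,\ell_{R'}\}$.

\begin{lemma}\label{schur}
Let $0<r<\infty$. If $\alpha>\max\{0,1-1/r\}$ and $\beta>1/r$, then $\K_{\alpha,\beta}$ is bounded on $\ell^r$.
\end{lemma}

\begin{proof}
Let $D'$ be the largest power of $2$ not exceeding $D(Q,R)$. We classify the pairs $(Q,R)$ by the integers $i,j\ge0$ with $\ell_Q=2^{-i}D'$ and $\ell_R=2^{-j}D'$. In one class, each $R$ is paired with $O(2^i)$ squares $Q$, and each $Q$ with $O(2^j)$ squares $R$. The incidence matrix of the class therefore has norm $O(2^{i\max\{0,1-1/r\}+j/r})$ on $\ell^r$. The kernel is at most $2^{-i\alpha-j\beta}$ on this class, and we can sum over $i$ and $j$.
\end{proof}

Let $X_p$ be the space of measurable functions $\nu$ on $\Hh$ for which
$$
\|\nu\|_{X_p}^p=\sum_Q\|\nu\|_{L^\infty(Q)}^p
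$$
is finite. We regard $\mu=(\mu_1,\mu_2)\in\M_p(\U)\times\M_p(\Lo)$ as a function on $\Hh$, and use the topology given by $\|\mu\|_p+\|\mu\|_\infty$. For every $p$,
\begin{equation}\label{compare}
\Big\|\Big(\int_Q|\mu|y^{-2}dA\Big)_Q\Big\|_{\ell^p}\lesssim\|\mu\|_p\lesssim\|\mu\|_{X_p},
\qquad\|\mu\|_\infty\le\|\mu\|_{X_p}.
\end{equation}
Let $G^\mu=G(\mu_1,\mu_2)$ be the quasiconformal homeomorphism of $\C$ with dilatation $\mu$ that fixes $0$ and $1$. By the simultaneous uniformization of Bers, $G^\mu|_\R$ and the pair of Teichm\"uller classes $([\mu_1],[\mu_2])$ determine each other. This gives the \emph{Bers coordinates} $\WPC_p\cong T_p(\U)\times T_p(\Lo)$.

For $w\in{\rm BMO}(\R)$ and $z\in\Hh$, let
$$
\mathcal Iw(z)=\frac1{2\pi i}\int_\R w(t)\Big(\frac1{t-z}-\frac t{1+t^2}\Big)dt,\qquad
\|w\|_{B_p}^p=\int_\Hh|y^N(\mathcal Iw)^{(N)}|^p\frac{dA}{y^2}.
$$
The \emph{Besov space} $B_p$ consists of those $w$, modulo constants, with $\|w\|_{B_p}<\infty$. This is the usual description by analytic functions (see \cite{Pe}). It gives the space of \cite{WM} for $p>1$ and that of \cite{Ma} for $p=1$. The quasi-norm is invariant under complex conjugation and under increasing affine changes of variable. Let $B_p^+$ and $B_p^-$ be the subspaces on which $(\mathcal Iw)^{(N)}$ vanishes in $\Lo$ and in $\U$, respectively. Conjugation interchanges them. We have $C_c^\infty(\R)\subset B_p$, since $(\mathcal Iw)^{(N)}=O((1+|z|)^{-N-1})$ for such $w$ and $Np>1$.

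Let $g$ be a function with $yg\in X_p$. We associate with it the sequences
$$
a_Q=\|yg\|_{L^\infty(Q)},\qquad b=\K_{1,1}a,\qquad c=\K_{1-\varepsilon,1}b,\qquad\omega=\K_{1-\varepsilon,N}a.
$$
Then $a\lesssim b\lesssim c$ and $a\lesssim\omega\lesssim c$, and Lemma \ref{schur} gives
\begin{equation}\label{seq}
\|b\|_{\ell^q}+\|c\|_{\ell^q}+\|\omega\|_{\ell^p}\lesssim\|yg\|_{X_p}.
\end{equation}
The Cauchy transform of $g$ is defined by
$$
\mathcal Cg(z)=\frac1\pi\int_\Hh g(\zeta)\Big(\frac1{z-\zeta}-\frac1{i-\zeta}\Big)dA(\zeta).
$$

\begin{lemma}\label{cauchy}
Let $\|yg\|_{X_p}\le M$ and $m\ge1$. The function $W=\mathcal Cg$ is continuous on $\Hh$ and locally integrable in $\C$, and $\bar\partial W=g$ as distributions in $\C$. Moreover, the following hold.

$(1)$ The oscillation of $W$ on the union of $R^*$ and its reflection in $\R$ is $\lesssim b_R$. If $\zeta\in Q$ and $D(Q,R)\le m\ell_R$, then
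\begin{equation}\label{growth}
\big|e^{\pm(W(\zeta)-W(z_R))}\big|\le C_{m,M}(\ell_R/\ell_Q)^\varepsilon.
\end{equation}

$(2)$ There is a function $w$, called the trace of $W$, such that $W(\cdot+is)\to w$ and $e^{W(\cdot+is)}\to e^w$ in $L^1_\loc(\R)$ as $s\to0$ from either side. On each bounded interval, the rate of convergence depends only on $M$. For $J=[x_R-m\ell_R,x_R+m\ell_R]$,
\begin{equation}\label{flat}
\int_J|w-W(z_R)|dt\le C_mc_R\ell_R,\qquad
\int_J|e^{w-W(z_R)}-1|dt\le C_{m,M}c_R\ell_R.
\end{equation}
The integral of $|e^{W-W(z_R)}-1|$ over the segment $[x_R,z_R]$ is also at most $C_Mc_R\ell_R$.

$(3)$ We have $\|w\|_{\rm BMO}+\|w\|_{B_p}\lesssim\|yg\|_{X_p}$. If $g=0$ on $\U$, then $w\in B_p^+$, and if $g=0$ on $\Lo$, then $w\in B_p^-$.
\end{lemma}

\begin{proof}
Let $z,z'$ lie in $R^*$ or its reflection. The integral of $|g(\zeta)|\,|(z-\zeta)^{-1}-(z'-\zeta)^{-1}|$ over $Q$ is $\lesssim a_Q\ell_Q\ell_R/D(Q,R)^2$. Indeed, if $Q$ is a neighbor of $R$ or of its reflection, the integral is $\lesssim a_Q$; otherwise $|z-\zeta|$ and $|z'-\zeta|$ are $\gtrsim D(Q,R)$. Summing over $Q$ gives the oscillation estimate, and a chain of squares from $i$ to $z$ gives the absolute convergence of $\mathcal Cg(z)$. The same sum shows that $g\in L^1_\loc(\C)$. In any disk, $W$ differs by a holomorphic function from the ordinary Cauchy transform of the restriction of $g$ to that disk. This proves the first assertions.

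If $D(Q,R)\le m\ell_R$ and $n=\max\{0,\log_2(\ell_R/\ell_Q)\}$, then $Q$ is joined to $R$ or its reflection by a chain of at most $n+C_m$ distinct squares. By the H\"older inequality,
$$
|W(\zeta)-W(z_R)|\lesssim(n+C_m)^{1-1/q}\|b\|_{\ell^q}.
$$
This implies \eqref{growth}, and also $\int_{|z|<r}|W|dA=O(r^2\log r)$ as $r\to\infty$.

Let $\mathcal G_n$ be the set of the $O(m2^n)$ squares of side $2^{-n}\ell_R$ above $J$. For $|s|,|s'|\in[2^{-n}\ell_R,2^{1-n}\ell_R]$,
$$
\frac1{\ell_R}\int_J|W(t+is)-W(t+is')|dt\lesssim2^{-n}\sum_{Q\in\mathcal G_n}b_Q\le C_m2^{-n/q}\|b\|_{\ell^q}.
$$
By \eqref{growth}, the same estimate holds for $e^{W-W(z_R)}$ with an additional factor $C_{m,M}2^{n\varepsilon}$. As $\varepsilon<1/q$, we obtain the convergence. Summation over $n$ gives \eqref{flat}, because
$$
\sum_{n\ge0}2^{-n(1-\varepsilon)}\sum_{Q\in\mathcal G_n}b_Q\le C_mc_R.
$$
For the segment, let $Q_0=R,Q_1,\dots$ be the squares of sides $2^{-n}\ell_R$ having $x_R$ as the left endpoint of their intervals. On $Q_n$, the integrand is at most $C_M2^{n\varepsilon}\sum_{j\le n}b_{Q_j}$. We multiply by $2^{-n}\ell_R$ and sum. This proves (2).

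An interval $I=[x,x+s]$ with $x+is\in R$ has length comparable to $\ell_R$, and lies in $J$ with $m=3$. Hence \eqref{flat} bounds the BMO norm. For $z\in\U$, the Stokes theorem in $\Lo$ gives
$$
(\mathcal Iw)^{(N)}(z)=-\frac{N!}\pi\int_\Lo\frac{g(\zeta)}{(\zeta-z)^{N+1}}dA(\zeta).
$$
The growth of $W$ shows that there is no contribution from infinity. A symmetric formula holds for $z\in\Lo$. Thus $|y^N(\mathcal Iw)^{(N)}|\lesssim(\K_{1,N}a)_R$ on $R$, and (3) follows from Lemma \ref{schur}.
\end{proof}

\begin{lemma}\label{recognize}
Let $W\in C^1(\Hh)$. Suppose that $y|\nabla W|$ is bounded, that $y\bar\partial W\in X_p$, and that $W(z)-W(\bar z)\to0$ uniformly as $y\to0$. Then $W-\mathcal C(\bar\partial W)$ is constant.
\end{lemma}

\begin{proof}
The gradient bound gives $W=O(\log(1/|y|))$ locally near $\R$, and $\int_{|z|<r}|W|dA=O(r^2\log r)$. When we integrate by parts against a test function in $\{|y|>s\}$, the two boundary terms cancel as $s\to0$. Hence the distributional $\bar\partial W$ in $\C$ is the pointwise one. The function $W-\mathcal C(\bar\partial W)$ is then entire, and its growth forces it to be constant.
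\end{proof}

The converse to Lemma \ref{cauchy} (3) is given by Dyn'kin's Taylor extension \cite{Dy1}. For $w\in B_p$, let
$$
g_w(z)=\pm\frac{(z-\bar z)^{N-1}}{(N-1)!}(\mathcal Iw)^{(N)}(\bar z),\qquad W_w=\mathcal Cg_w,
$$
with the plus sign on $\Lo$ and the minus sign on $\U$.

\begin{proposition}\label{dynkin}
We have $\|yg_w\|_{X_p}\asymp\|w\|_{B_p}$. The function $W_w$ is smooth on $\Hh$ with $|y|\,|\nabla W_w|\lesssim\|w\|_{B_p}$, and its trace is $w$ up to a constant.
\end{proposition}

\begin{proof}
The first assertion follows from the subharmonicity of $|(\mathcal Iw)^{(N)}|^p$. In particular, $y^N(\mathcal Iw)^{(N)}\to0$ uniformly as $y\to0$. For each $j\ge1$, the function $y^j(\mathcal Iw)^{(j)}$ is bounded by a multiple of $\|w\|_{\rm BMO}$. Integrating along vertical lines from infinity, we find that it also tends to $0$ uniformly as $y\to0$ for $1\le j<N$. Set
$$
W(z)=\pm\Big(\mathcal Iw(z)-\sum_{j=0}^{N-1}(\mathcal Iw)^{(j)}(\bar z)\frac{(z-\bar z)^j}{j!}\Big),
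$$
with the plus sign on $\U$ and the minus sign on $\Lo$. Then $\bar\partial W=g_w$ and $|y|\,|\nabla W|\lesssim\|w\|_{\rm BMO}$. As $y\to0$, the function $W$ differs by a uniform $o(1)$ from the Poisson integral of $w$, which is even in $y$. Lemma \ref{recognize} shows that $W-W_w$ is constant. Finally, $\|w\|_{\rm BMO}\lesssim\|w\|_{B_p}$ by Lemma \ref{cauchy} (3).
\end{proof}

From now on, an element $w\in B_p$ is represented by the trace of $W_w$, and $a,b,c,\omega$ are the sequences associated with $g_w$. The last inequality of the proof and the Fatou lemma show that $B_p$ is complete. Splitting $g_w$ into its restrictions to $\U$ and $\Lo$, we get $B_p=B_p^-\oplus B_p^+$. We denote the bounded projection onto $B_p^+$ by $P^+$.

A map between open subsets of complex quasi-Banach spaces is \emph{holomorphic} if, near each point $x_0$, it is the sum of a uniformly convergent series $\sum P_n(x-x_0)$ of continuous $n$-homogeneous polynomials. A map on a real space is \emph{real-analytic} if it locally extends holomorphically to the complexification. The following criterion applies to the targets $X_p$ and $B_p$, since $w\mapsto yg_w$ embeds $B_p$ into $X_p$.

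\begin{lemma}\label{holo}
Let $Y$ be a closed subspace of an $\ell^p$-sum of Banach spaces. Let $F$ be a locally bounded map from an open subset of a quasi-Banach space into $Y$, each of whose coordinates $F_j$ is holomorphic on complex lines. Then $F$ is holomorphic. So are $(x,v)\mapsto dF(x)v$ and the composition $F\circ F'$ with any holomorphic map $F'$.
\end{lemma}

\begin{proof}
By the Hartogs theorem on finite-dimensional subspaces, $F_j(x_0+x)$ has an expansion $\sum P_{n,j}(x)$ into homogeneous polynomials. Suppose that $\|F(x_0+x)\|\le C$ for $\|x\|\le r$. For such $x$, the function $\|F_j(x_0+tx)\|^p$ is subharmonic in $t$. The Cauchy estimate on $|t|=1/2$ therefore gives
$$
\|P_{n,j}(x)\|^p\le3\cdot2^{np}\int_0^{2\pi}\|F_j(x_0+e^{i\theta}x)\|^p\frac{d\theta}{2\pi}.
$$
Summing over $j$, we see that $P_n=(P_{n,j})_j$ is bounded by $3^{1/p}2^nC$ on this ball. Hence $\sum P_n$ converges uniformly for $\|x\|\le r/4$. By induction, $P_n(x)=\lim_{t\to0}t^{-n}(F(x_0+tx)-\sum_{l<n}t^lP_l(x))$ belongs to $Y$.

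The bound for $P_1$ shows that $dF(x)v$ is locally bounded, so the criterion applies to it. On a complex line, $F'$ is locally a uniform limit of polynomial curves. Each $F_j$ is holomorphic along such curves and is continuous, so $F_j\circ F'$ is holomorphic on the line. The criterion thus applies to $F\circ F'$ as well.
\end{proof}

\section{The logarithmic derivative in the Bers coordinates}

For a Beltrami coefficient $\mu$ on $\C$ and $\zeta_1\ne\zeta_2$, let
$$
\Lambda_\mu(\zeta_1,\zeta_2)=\log\frac{G^\mu(\zeta_1)-G^\mu(\zeta_2)}{\zeta_1-\zeta_2},
$$
where the branch is obtained by continuation from $\mu=0$. It is holomorphic in $\mu$ by the Ahlfors--Bers theorem. It is also the unique branch that is continuous in $(\zeta_1,\zeta_2)$ and vanishes at $(1,0)$. For $A(\zeta)=z+s\zeta$ with $s>0$,
\begin{equation}\label{scale}
\Lambda_\mu(A\zeta_1,A\zeta_2)=\Lambda_{\mu\circ A}(\zeta_1,\zeta_2)+\Lambda_\mu(z+s,z).
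\end{equation}
Normalized quasiconformal maps with $\|\mu\|_\infty\le k<1$ form a compact family. Consequently, on each compact subset of $\{\zeta_1\ne\zeta_2\}$, the functions $\Lambda_\mu$ are uniformly bounded, and they tend uniformly to $0$ when $\mu\to0$ in $L^1_\loc$.

Fix smooth nonnegative radial functions $\phi$ and $\psi$ of integral $1$, supported in $|\zeta|\le1/20$ and in $1/10\le|\zeta|\le1/5$, respectively. Let $E$ be the product of this disk and this annulus. We define a smooth function on $\Hh$ by
$$
V_\mu(z)=\int_E\Lambda_\mu(z+|y|\zeta_1,z+|y|\zeta_2)\phi(\zeta_1)\psi(\zeta_2)\,dA(\zeta_1)dA(\zeta_2).
$$

\begin{lemma}\label{local}
If $\|\mu\|_\infty\le k<1$, then
$$
|y|\,|\nabla V_\mu(z)|\le C_k,\qquad
|y\,\bar\partial V_\mu(z)|\le\frac{C_k}{y^2}\int_{|\zeta-z|<|y|/2}|\mu|\,dA.
$$
\end{lemma}

\begin{proof}
Let $\nu(\zeta)=\mu(z+|y|\zeta)$. We move the derivatives onto the averaging kernel and use \eqref{scale}. This represents $y\partial V_\mu(z)$ and $y\bar\partial V_\mu(z)$ as integrals of $\Lambda_\nu$ against fixed smooth kernels on $E$, which depend only on the sign of $y$. The first estimate follows. By the mean value property, our averaging takes a holomorphic function $F(\zeta_1,\zeta_2)$ to the holomorphic function $F(z,z)$. Therefore the kernel for $\bar\partial$ annihilates every function holomorphic in the bidisk of radius $1/4$.

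Let $\Delta=\{|\zeta|<1/2\}$ and $m=\int_\Delta|\nu|dA$. By the first estimate, we may assume that $m$ is less than a small constant depending on $k$. Let $H=\id+(\pi\zeta)^{-1}*\rho$ be the principal solution for $\nu1_\Delta$. Then $\rho=\nu1_\Delta(1+\mathcal S\rho)$, where the Beurling transform $\mathcal S$ is an isometry of $L^2$. Hence
$$
\|\rho\|_{L^2}\le\frac{m^{1/2}}{1-k},\qquad
\|\rho\|_{L^1}\le m+m^{1/2}\|\rho\|_{L^2}\le\frac{2m}{1-k},
$$
and so $\|H-\id\|_{L^1(\Delta)}\le C_km$. As $m$ is small, compactness also gives $|H-\id|<1/100$ on $\overline\Delta$.

The map $\Phi=G^\nu\circ H^{-1}$ is conformal on $H(\Delta)\supset\{|\zeta|<2/5\}$. Thus
$$
F(\zeta_1,\zeta_2)=\log\frac{\Phi(\zeta_1)-\Phi(\zeta_2)}{\zeta_1-\zeta_2}
$$
is holomorphic in the bidisk of radius $2/5$. By the compactness of normalized univalent functions, its gradient is bounded by an absolute constant in the bidisk of radius $1/4$. On the connected set $E$, we have, up to an additive constant,
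$$
\Lambda_\nu(\zeta_1,\zeta_2)=F(H\zeta_1,H\zeta_2)+\log\frac{H\zeta_1-H\zeta_2}{\zeta_1-\zeta_2}.
$$
The right side differs from $F(\zeta_1,\zeta_2)$ by $O(|H\zeta_1-\zeta_1|+|H\zeta_2-\zeta_2|)$. Integration against the kernel yields the second estimate.
\end{proof}

\begin{theorem}\label{forward}
Let $\mu\in\M_p(\U)\times\M_p(\Lo)$ with $\|\mu\|_\infty\le k<1$. Then $\gamma=G^\mu|_\R$ is locally absolutely continuous, and there is a unique element $w=L(\gamma)$ of $B_p$ such that $\gamma'$ is a constant multiple of $e^w$. It satisfies
\begin{equation}\label{fwd}
\|w\|_{B_p}\le C_k\|\mu\|_p,\qquad\tau(w)\ge\exp\big(-C_k(1+\|\mu\|_p)\big).
\end{equation}
The map $\widetilde L:\mu\mapsto w$ is holomorphic. If $\mu=0$ on $\U$, then $w\in B_p^+$, and $w$ is the boundary function of $\log(G^\mu|_\U)'$. The same holds for $\Lo$ and $B_p^-$.
\end{theorem}

\begin{proof}
Lemma \ref{local} and \eqref{compare} give $\|y\bar\partial V_\mu\|_{X_p}\le C_k\|\mu\|_p$. Let $A(\zeta)=x+s\zeta$ with $x\in\R$ and $s>0$. By \eqref{scale},
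\begin{equation}\label{diff}
V_\mu(x\pm is)-\Lambda_\mu(x+s,x)
\end{equation}
is an average of $\Lambda_{\mu\circ A}$ over a fixed compact set, and hence is bounded by $C_k$. The means of $|\mu|$ on Whitney squares form an $\ell^p$ sequence. It follows that $\mu\circ A\to0$ in $L^1_\loc$ as $s\to0$, uniformly in $x$. Therefore \eqref{diff} tends to $0$ uniformly.

By Lemma \ref{recognize}, $V_\mu-\mathcal C(\bar\partial V_\mu)$ is constant. By Lemma \ref{cauchy}, $V_\mu$ has a trace $w\in B_p$ with $\|w\|_{B_p}\le C_k\|\mu\|_p$, and
\begin{equation}\label{limit}
\Lambda_\mu(x+s,x)\to w(x),\qquad\frac{\gamma(x+s)-\gamma(x)}s\to e^{w(x)}
\end{equation}
in $L^1_\loc$ as $s\to0$. Thus $\gamma$ is locally absolutely continuous with $\gamma'=e^w$. For $I=[x,x+s]$, the mean of $e^{w-w_I}$ on $I$ equals $\exp(\Lambda_\mu(x+s,x)-w_I)$. The bound for \eqref{diff} and the first inequality in \eqref{flat} give the estimate of $\tau(w)$.

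For uniqueness, it suffices to show that an integer-valued $v\in B_p$ is constant. By \eqref{flat}, the mean oscillation of $v$ on $I$ tends to $0$ uniformly with $|I|$. The means $v_I$ over short intervals depend continuously on $I$ and stay within $1/4$ of $\mathbb Z$. They therefore stay within $1/4$ of one integer, and $v$ equals that integer almost everywhere.

The map $\mu\mapsto y\bar\partial V_\mu\in X_p$ is locally bounded and holomorphic at each point of $\Hh$. By the Cauchy formula, its restriction to each square is holomorphic on complex lines in the supremum norm, so Lemma \ref{holo} applies. Composing with the bounded linear map of Lemma \ref{cauchy} (3), we see that $\widetilde L$ is holomorphic. Finally, if $\mu=0$ on $\U$, then $V_\mu=\log(G^\mu)'$ there by the mean value property.
\end{proof}

\section{Quasiconformal extension of injective curves}

We first show that injectivity already provides some quasiconformal extension. We use two known results. An embedding $\gamma:\R\to\C$ satisfying
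\begin{equation}\label{weak}
|\gamma(s)-\gamma(t)|\le C|\gamma(s)-\gamma(u)|\quad\text{whenever }|s-t|\le|s-u|
\end{equation}
is quasisymmetric \cite[Theorem 10.19]{He}. A quasisymmetric embedding of $\R$ extends to a quasiconformal homeomorphism of $\C$ \cite{Tu}. In both results the constants are controlled, so the maximal dilatation is bounded in terms of $C$.

\begin{lemma}\label{tau}
The function $\tau$ is Lipschitz on bounded subsets of $B_p$, and $\Omega_p=\{\tau>0\}$. If $\|w\|_{B_p}\le M$ and $\tau(w)\ge\tau_0>0$, then $\gamma_w$ has a $K$-quasiconformal extension to $\C$ with $K$ depending only on $p,M,\tau_0$.
\end{lemma}

\begin{proof}
Let $I=[x,x+s]$ and $x+is\in R$. By \eqref{flat}, the mean of $|e^{w-w_I}-1|$ on $I$ is at most $C_Mc_R$. Hence the mean of $e^{w-w_I}$ on $I$ is bounded on bounded subsets of $B_p$, uniformly in $I$. It is holomorphic in $w$ on complex lines, so the Schwarz lemma gives the Lipschitz property. For fixed $w$, this mean is continuous in $x+is$ and tends to $1$ outside compact subsets of $\U$, because $c\in\ell^q$. Thus $\tau(w)>0$ exactly when the mean never vanishes, that is, when $\gamma_w$ is injective.

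Suppose $|s-t|\le|s-u|$. Let $I$ be the interval of center $s$ and radius $|s-u|$, and let $J$ be its half between $s$ and $u$. Since $|w_I-w_J|\lesssim M$,
$$
|\gamma_w(s)-\gamma_w(t)|\le C_M|I||e^{w_I}|\le C_M'|J||e^{w_J}|\le C_M'\tau_0^{-1}|\gamma_w(s)-\gamma_w(u)|.
$$
This is \eqref{weak}. It also implies the continuity of $\gamma_w^{-1}$, so the cited results apply.
\end{proof}

Next, let $w\in B_p$ be arbitrary with $\|w\|_{B_p}\le M$, and write $W=W_w$, $g=g_w$ and $f=e^W$. For each Whitney square $Q$, the function
$$
\varphi_Q(z)=W(z)-\frac1\pi\int_{Q^*}\frac{g(\zeta)}{z-\zeta}dA(\zeta)
$$
is holomorphic on $Q^*$, and $|\varphi_Q-W|\lesssim\omega_Q$ there. We define a holomorphic function on $Q^*$ and an affine function by
\begin{align*}
F_Q(z)&=\gamma_w(x_Q)+\int_{[x_Q,z_Q]}f\,d\zeta+\int_{[z_Q,z]}e^{\varphi_Q}d\zeta,\\
A_Q(z)&=\gamma_w(x_Q)+f(z_Q)(z-x_Q).
\end{align*}
Fix a smooth partition of unity $\{\theta_Q\}$ on $\Hh$ with $\theta_Q\in C_c^\infty(Q^*)$, $\theta_Q\ge0$ and $|\nabla\theta_Q|\lesssim1/\ell_Q$. Set
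$$
G_w=\sum_Q\theta_QF_Q\quad\text{on }\Hh,\qquad G_w=\gamma_w\quad\text{on }\R.
$$
We use the notation $\|F\|_R=\sup_R(\ell_R^{-1}|F|+|\nabla F|)$.

\begin{lemma}\label{glue}
For every Whitney square $R$,
\begin{equation}\label{approx}
\|G_w-F_R\|_R\le C_M\omega_R|f(z_R)|,\qquad
\|G_w-A_R\|_R\le C_Mc_R|f(z_R)|.
\end{equation}
The map $w\mapsto G_w|_R\in C^1(R)$ is holomorphic. If $w\in B_p^+$, then $G_w$ is holomorphic on $\U$, and if $w\in B_p^-$, then it is holomorphic on $\Lo$.
\end{lemma}

\begin{proof}
Let $z\in Q^*\cap R^*$. Then $|F_Q'(z)-F_R'(z)|\le C_M\omega_R|f(z_R)|$. In the formula for $F_Q(z)-F_R(z)$, we replace $e^{\varphi_Q}$ and $e^{\varphi_R}$ by $f$, with an error at most $C_M\omega_R\ell_R|f(z_R)|$. What remains is the integral of $f\,d\zeta$ over the closed polygon with vertices $x_R,x_Q,z_Q,z,z_R$, where $f=e^w$ on $\R$.

We apply the Stokes theorem to this polygon truncated at height $|y|=s$, and let $s\to0$ using Lemma \ref{cauchy} (2). The polygon has bounded winding numbers, and the region enclosed meets only squares $Q'$ with $D(Q',R)\lesssim\ell_R$. Since $\bar\partial f=fg$, estimate \eqref{growth} bounds the integral by
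$$
C_M|f(z_R)|\sum_{D(Q',R)\lesssim\ell_R}a_{Q'}\ell_{Q'}(\ell_R/\ell_{Q'})^\varepsilon\le C_M'\omega_R\ell_R|f(z_R)|.
$$
The first inequality in \eqref{approx} now follows from $G_w-F_R=\sum_Q\theta_Q(F_Q-F_R)$. Lemma \ref{cauchy} (1) and the estimate on the segment $[x_R,z_R]$ give $\|F_R-A_R\|_R\le C_Mc_R|f(z_R)|$. Since $\omega\lesssim c$, the second inequality follows.

The functions $W$ and $\varphi_Q$ depend linearly on $w$. By the Morera theorem, $G_w$ and its first derivatives are holomorphic in $w$ on complex lines, and they are bounded on $R$ when $w$ is bounded. Hence Lemma \ref{holo} applies. If $w\in B_p^+$, then $g=0$ on $\U$, and the computation above shows that the $F_Q$ agree on their overlaps in $\U$. The case of $B_p^-$ is symmetric.
\end{proof}

\begin{lemma}\label{degree}
Let $G$ be a map of $\C$ that is $C^1$ on $\Hh$ and equals $\gamma_w$ on $\R$. Suppose that $|\bar\partial G|\le k|\partial G|$ on $\Hh$ with $k<1$. Suppose also that, for some constant $C$ and all but finitely many $R$,
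$$
|G-A_R|\le Cc_R\ell_R|f(z_R)|,\qquad|\nabla G|\le C|f(z_R)|\qquad\text{on }R.
$$
Then $G$ is a quasiconformal homeomorphism of $\C$.
\end{lemma}

\begin{proof}
By \eqref{growth}, $f=O(|y|^{-\varepsilon})$ locally near $\R$. As $2\varepsilon<1$, the map $G$ is continuous on $\C$ and belongs to $W^{1,2}_\loc(\C)$. Thus it is quasiregular.

Let $r$ be a large power of $2$, and let $R$ be the square with $z_R=ir$. By \eqref{flat}, $|\gamma_w(t)-f(ir)t|\le C_Mc_Rr|f(ir)|$ for $|t|\le2r$. If $|z|=r$ and $z\in Q$, then
$$
|G(z)-\gamma_w(x_Q)-f(ir)(z-x_Q)|\le C'\ell_Q\big(c_Q|f(z_Q)|+|f(z_Q)-f(ir)|\big).
$$
Fix $0<\delta<1$. If $\ell_Q\le\delta r$, the right side is at most $C''\delta^{1-\varepsilon}r|f(ir)|$ by \eqref{growth}. Otherwise it is at most $C''_\delta c_Rr|f(ir)|$ by Lemma \ref{cauchy} (1). Since $c_R\to0$ as $r\to\infty$, we conclude that $G(z)/(f(ir)z)\to1$ uniformly on $|z|=r$. Moreover, $r|f(ir)|\to\infty$ by \eqref{growth}. Hence the image of this circle winds once around any given point when $r$ is large. A nonconstant quasiregular map has positive local degree at every point. Therefore $G$ takes every value exactly once.
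\end{proof}

By \eqref{approx}, the dilatation of $G_w$ is small outside finitely many squares. On those squares we replace $G_w$ by another extension, which is independent of the perturbation of $w$.

\begin{theorem}\label{section}
Let $\|w_0\|_{B_p}\le M$ and $\tau(w_0)\ge\tau_0>0$. There are a neighborhood $V$ of $w_0$ and a holomorphic map $\sigma=(\sigma_1,\sigma_2):V\to X_p$ such that
$$
\widetilde L(\sigma(w))=w,\qquad\|\sigma(w)\|_\infty\le k<1,\qquad\|\sigma(w)\|_{X_p}\le C
$$
for $w\in V$, where $k$ and $C$ depend only on $p,M,\tau_0$. Moreover, $\widetilde L(0,\sigma_2(w))=w$ on $V\cap B_p^+$ and $\widetilde L(\sigma_1(w),0)=w$ on $V\cap B_p^-$. If $w_0=0$, then $\sigma(0)=0$.
\end{theorem}

\begin{proof}
We may assume that $M\ge1$. Until $w$ is allowed to vary, $f$, $c$ and $A_R$ refer to $w_0$. By Lemma \ref{tau}, $\gamma=\gamma_{w_0}$ has a $K$-quasiconformal extension. Write $\gamma=\Phi\circ h$, where $h$ is an increasing quasisymmetric homeomorphism of $\R$, and $\Phi$ is a conformal map of $\U$ onto the domain to the left of $\gamma$ fixing $\infty$. We use the Beurling--Ahlfors extension \cite{BA} in the form
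$$
Eh(z)=\frac12\int_{-1}^1h(x+ty)(1+2i\,{\rm sgn}\,t)\,dt,
$$
which extends the identity to the identity. Set $H=\Phi\circ Eh$ on $\U$, and define $H$ on $\Lo$ in the same way using the other domain. Then $H$ is $C^1$ on $\Hh$ with positive Jacobian, and its dilatation is bounded by some $k'<1$ depending only on $K$. The construction does not depend on the normalization of $\Phi$. It commutes with complex affine maps of the target and with increasing affine changes of the variable.

We claim that for every $\eta>0$ there is $\delta>0$, depending only on $p,M,K,\eta$, such that
\begin{equation}\label{claim}
c_R\le\delta\quad\Longrightarrow\quad\|H-A_R\|_R\le\eta|f(z_R)|.
\end{equation}
Otherwise there is a sequence of counterexamples with $c_R\to0$, and by symmetry we may take $R\subset\U$. By \eqref{flat}, the rescaled embeddings
$$
t\mapsto\frac{\gamma(x_R+\ell_Rt)-\gamma(x_R)}{\ell_Rf(z_R)}
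$$
converge locally uniformly to the identity. Factor them as $\Phi_n\circ h_n$ with $h_n$ fixing $0$ and $1$. The maps $h_n$ and $\Phi_n$ have $K^2$-quasiconformal extensions to $\C$, which form normal families. Any limits satisfy $\Phi\circ h=\id$ on $\R$. Hence $\Phi$ is a conformal automorphism of $\U$ fixing $0,1,\infty$, and both limits are the identity. The derivatives of $Eh_n$ are expressed by values and averages of $h_n$. It follows that $\Phi_n\circ Eh_n\to\id$ in $C^1$ on compact subsets of $\U$. This contradiction proves \eqref{claim}.

Let $\mathcal B=\{R\mid c_R>\delta\}$. By \eqref{seq}, this set has $\lesssim(M/\delta)^q$ elements. Let $\chi$ be the sum of the $\theta_Q$ over all neighbors $Q$ of members of $\mathcal B$. Then $\chi$ has compact support in $\Hh$, equals $1$ on each $R\in\mathcal B$, and satisfies $\ell_R|\nabla\chi|\lesssim1$ on every $R$. Define
$$
\widetilde G_w=G_w+\chi\,(H-G_{w_0}).
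$$
For $R\in\mathcal B$, we have $\widetilde G_{w_0}=H$ on $R$. For $R\notin\mathcal B$, \eqref{approx} and \eqref{claim} give
$$
\|\widetilde G_{w_0}-A_R\|_R\le C_M(\eta+\delta)|f(z_R)|\le|f(z_R)|/10,
$$
provided that $\eta$ and then $\delta$ are chosen small. Thus $\partial\widetilde G_{w_0}$ does not vanish, and the dilatation of $\widetilde G_{w_0}$ is at most $\max\{k',1/9\}$. Fix $k$ between this number and $1$.

Now let $w$ vary near $w_0$. The number of squares meeting the support of $\chi$ is bounded in terms of $p,M,\tau_0$. On these squares, $\widetilde G_w\to\widetilde G_{w_0}$ in $C^1$ by Lemma \ref{glue}. Hence $\partial\widetilde G_w\ne0$ and the dilatation is at most $k$ there, for $w$ in a small neighborhood $V$. On every other square $R$, we have $\widetilde G_w=G_w$ and
$$
c_R(w)\le c_R(w_0)+c_R(w-w_0)\le2\delta
$$
if $V$ is small enough. Decreasing $\delta$ beforehand if necessary, we deduce from \eqref{approx} that $\partial G_w\ne0$ on $R$ and that the dilatation is at most $\min\{1/9,C_M\omega_R(w)\}$.

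Consequently, $\sigma(w)=\bar\partial\widetilde G_w/\partial\widetilde G_w$ satisfies the stated bounds by \eqref{seq}. It is holomorphic by Lemmas \ref{glue} and \ref{holo}. By Lemma \ref{degree}, $\widetilde G_w$ is a quasiconformal homeomorphism extending $\gamma_w$. The uniqueness in Theorem \ref{forward} yields $\widetilde L(\sigma(w))=w$.

If $w\in V\cap B_p^+$, Lemma \ref{degree} also applies to the map that equals the holomorphic function $G_w$ on $\U$ and equals $\widetilde G_w$ elsewhere. Its dilatation is $(0,\sigma_2(w))$. The case of $B_p^-$ is symmetric. Finally, for $w_0=0$ we have $\mathcal B=\emptyset$ and $G_0=\id$.
\end{proof}

\section{The biholomorphic correspondence onto $\Omega_p$}

We give $T_p(\U)$ and $T_p(\Lo)$ the quotient topology, and denote the Teichm\"uller projections by $\pi$. Their complex structures are obtained from the pre-Schwarzian model as follows.

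\begin{proposition}\label{structure}
The map $[\mu]\mapsto\widetilde L(0,\mu)$ is a homeomorphism of $T_p(\Lo)$ onto the open subset $\Omega_p\cap B_p^+$ of $B_p^+$. In this chart, $\pi$ is holomorphic and has a local holomorphic right inverse with values in $X_p$ at every point. The same holds for $T_p(\U)$ and $\Omega_p\cap B_p^-$.
\end{proposition}

\begin{proof}
The map is well defined and injective, because $L(\gamma)$ determines a normalized $\gamma$. By Theorem \ref{forward}, its composition with $\pi$ is holomorphic with values in $\Omega_p\cap B_p^+$. This set is open by Lemma \ref{tau}. At each of its points, the map $\sigma_2$ of Theorem \ref{section} is a local holomorphic right inverse. This proves surjectivity and the continuity of the inverse.
\end{proof}

There is at most one complex structure for which $\pi$ is holomorphic with local holomorphic right inverses. For $p\ge1$, ours therefore agrees with the one given by the Bers embedding \cite[Theorem 4.1]{WM1}.

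\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{forward}, $L$ is an injection into $\Omega_p$. By Lemma \ref{tau} and Theorem \ref{section}, $\Omega_p$ is open and $L$ is onto. Let $s_1$ and $s_2$ be local holomorphic right inverses of the Teichm\"uller projections. Locally,
$$
L=\widetilde L\circ(s_1\times s_2),\qquad L^{-1}=(\pi\times\pi)\circ\sigma.
$$
Both maps are holomorphic by Lemma \ref{holo}.

Reflection in $\R$ identifies $T_p(\U)$ with $T_p(\Lo)$, and we denote either space by $T_p$. In the charts of Proposition \ref{structure}, this identification is complex conjugation. The diagonal of $T_p(\U)\times T_p(\Lo)$ is thus an open subset of the real form $\{(\bar\varphi,\varphi)\}$ of $B_p^-\times B_p^+$. It consists of those $\gamma\in\WPC_p$ that map $\R$ onto itself. For such $\gamma$, the function $L(\gamma)$ is real by \eqref{limit}. Conversely, $\gamma_w$ is increasing for $w\in B_p^\R$, so $w\in\Omega_p$ and $L^{-1}(w)$ lies on the diagonal. Hence $L$ is a real-analytic equivalence of $T_p$ with $B_p^\R$. In particular, $T_p$ is contractible, and so is $\Omega_p\cong T_p\times T_p$.
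\end{proof}

\section{The group structure, bounded sets, and change of parameters}

We regard $T_p$ as a set of normalized homeomorphisms of $\R$. For $p\ge1$, the $p$-Weil--Petersson distance is a right-invariant length distance inducing the topology of $T_p$ (see \cite[Section 5]{MW}). By the triangle inequality and the subdivision of paths, a set is bounded in this distance exactly when it is bounded in the sense of Section 1. The subdivision argument is the one used in \cite[Section 6]{WM}.

\begin{lemma}\label{group}
The space $T_p$ is a group under composition. A subset is bounded if and only if its elements have representatives with $\|\mu\|_\infty\le k$ and $\|\mu\|_{X_p}\le C$ for some fixed $k<1$ and $C<\infty$.
\end{lemma}

\begin{proof}
A $K$-quasiconformal self-map $F$ of $\U$ is a hyperbolic quasi-isometry. Thus the image and the preimage of a Whitney square meet a bounded number of squares, and $\|\nu\circ F\|_{X_p}\le C_K\|\nu\|_{X_p}$. The complex dilatations satisfy
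$$
|\mu_{F_1\circ F_2}|\le|\mu_{F_1}|\circ F_2+|\mu_{F_2}|,\qquad|\mu_{F^{-1}}|=|\mu_F|\circ F^{-1}.
$$
Every class has a representative in $X_p$ by Proposition \ref{structure}, so $T_p$ is a group.

Let $V_r$ be the set of classes having a representative with $\|\mu\|_{X_p}<r$. By the continuity of $\pi$ and Theorem \ref{section} at $w_0=0$, these sets form a neighborhood basis of the identity. The above inequalities provide the required representatives for the elements of $(V_{1/2})^n$. Conversely, suppose that $\|\mu\|_\infty\le k$ and $\|\mu\|_{X_p}\le C$. Let $F_j$ be the normalized self-map of $\U$ with dilatation $j\mu/n$ for $0\le j\le n$. The dilatation of $F_j\circ F_{j-1}^{-1}$ has modulus at most $|\mu|\circ F_{j-1}^{-1}/(n(1-k^2))$. Hence $[\mu]\in(V_r)^n$ for some $n$ depending only on $p,k,C,r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Lemma \ref{group} and \eqref{fwd} show that (i) implies (ii). Theorem \ref{section} and Lemma \ref{group} give the converse. The Lipschitz property of $\tau$ shows that (ii) implies (iii).

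Suppose that (iii) holds and that $\tau(w_n)\to0$ for some $w_n\in L(S)$. Increasing affine changes of variable preserve the quasi-norm and the set $\Omega_p$. After such changes, we have a bounded sequence $w_n$ at positive distance from $B_p\setminus\Omega_p$ such that $\int_0^1e^{w_n}dt\to0$. Here we used the bound for the means of $w_n$ on $[0,1]$ given by \eqref{flat}. By Proposition \ref{dynkin}, a subsequence of $W_{w_n}$ converges locally uniformly on $\Hh$. The uniform rate in Lemma \ref{cauchy} (2) then gives a function $w$ such that $w_n\to w$ and $e^{w_n}\to e^w$ in $L^1[0,1]$ along this subsequence.

Choose $\phi\in C_c^\infty(0,1)$ with $\int_0^1e^w\phi\,dt\ne0$. The entire functions $\xi\mapsto\int_0^1e^{w_n+\xi\phi}dt$ converge locally uniformly to a nonconstant function vanishing at $0$. By the Hurwitz theorem, they have zeros $\xi_n\to0$. Then $w_n+\xi_n\phi\notin\Omega_p$ and $\|\xi_n\phi\|_{B_p}\to0$, which is a contradiction. Thus (iii) implies (ii).

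For real $w$, the Jensen inequality gives $\tau(w)\ge1$. This proves the last assertion.
\end{proof}

We turn to the map of Coifman and Meyer \cite{CM}. The elements of $\Omega_p\cap iB_p^\R$ correspond to the embeddings of constant speed. By Lemma \ref{group}, such an embedding $\gamma=L^{-1}(w)$ factors uniquely as $\gamma=\Phi\circ h$, where $h\in T_p$ and $\Phi\in\WPC_p$ extends conformally to $\U$. Set $\lambda(w)=L(h)$. The bi-real-analytic property of $\lambda$ is the subject of \cite[Theorem 1.3]{WM} for $p>1$; see also \cite{Ma}. We follow the idea in \cite{Ma} of expressing conjugates of $P^+$ through the derivative of $L$.

\begin{corollary}\label{coifman}
Let $0<p<\infty$. For $h\in T_p$, the operator $P_hv=v\circ h$ is a bounded automorphism of $B_p$. The map
$$
\Psi(u)=u-2P_hP^+P_h^{-1}u,\qquad h=L^{-1}(u),
$$
is real-analytic from the whole space $B_p^\R$ to $iB_p^\R$. The map $\lambda$ is a real-analytic homeomorphism of $\Omega_p\cap iB_p^\R$ onto the open set $\{u\in B_p^\R\mid\Psi(u)\in\Omega_p\}$, and its inverse is $\Psi$.
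\end{corollary}

\begin{proof}
Let $u=L(h)$. By Lemma \ref{group}, $\gamma\mapsto\gamma\circ h$ is a bijection of $\WPC_p$ acting separately on the two Bers coordinates. The first limit in \eqref{limit} holds at almost every point, since $\gamma'\ne0$ almost everywhere. As $h$ and $h^{-1}$ preserve null sets, we get
$$
L(\gamma\circ h)=Q_u(L(\gamma)),\qquad\text{where }Q_uv=P_hv+u.
$$
A small ball about $0$ consists of functions $L(\gamma)$ with uniformly bounded representatives as in Theorem \ref{section}. By the composition estimate in Lemma \ref{group} and \eqref{fwd}, $Q_u$ maps this ball to a bounded set. Thus $P_h$ is bounded, and so is $P_h^{-1}=P_{h^{-1}}$.

Write $L^{-1}=(\beta_1,\beta_2)$ in the charts of Proposition \ref{structure}. On $\Omega_p\cap iB_p^\R$, we have $\lambda(w)=L\big(\beta_1(w),\overline{\beta_1(-\bar w)}\big)$, so $\lambda$ is real-analytic. Let
$$
\Theta(w,w')=L(\beta_1(w),\beta_2(w')),\qquad
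\Pi(w,v)=\frac d{dt}\Theta(w,w+tv)\Big|_{t=0}.
$$
Both maps are holomorphic. Near $0$, the map $\Theta(0,\cdot)$ is the identity on $B_p^+$ and vanishes on $B_p^-$. Hence $\Pi(0,\cdot)=P^+$. The identity $\Theta(Q_uw,Q_uw')=Q_u\Theta(w,w')$ gives $\Pi(u,\cdot)=P_hP^+P_h^{-1}$. Therefore $\Psi(u)=u-2\Pi(u,u)$ is real-analytic.

For real $v$, the function $2P^+v$ is the unique element of $B_p^+$ with real part $v$. So $\Psi(u)$ is the unique purely imaginary element of $Q_u(B_p^+)$. If $\lambda(w)=u$, then $w=Q_u(L(\Phi))$ is such an element, and hence $w=\Psi(u)$. Conversely, if $\Psi(u)\in\Omega_p$, then $Q_u^{-1}\Psi(u)\in\Omega_p\cap B_p^+$. By Proposition \ref{structure}, this equals $L(\Phi)$ for some $\Phi$ that is conformal on $\U$. Thus $\lambda(\Psi(u))=u$.
\end{proof}

\section{Appendix: The hyperbolic area integral for $p<1$}

The idea is to concentrate the dilatation in thin strips along the edges of the Whitney squares.

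\begin{proof}[Proof of Theorem \ref{collapse}]
We use Section 4 with exponent $1$. Given $[\mu]\in T_1(\U)$, let $w=L([\mu],[0])$. We may assume that $w\ne0$, so that all $\omega_R$ are positive. Let $G=\widetilde G_w$ be the map constructed in Theorem \ref{section} for $w_0=w$. Fix a small $\eta>0$. For all but finitely many $R$, we have $G=G_w$ on $R$, $c_R<\eta$ and $\omega_R<\eta/10$.

For each such $R$, choose a smooth function $0\le\chi_R\le1$ with compact support in the interior of $R$. We require that $\chi_R=1$ at the points of $R$ whose distance from $\partial R$ is at least $\omega_R\ell_R/\eta$, and that $|\nabla\chi_R|\lesssim\eta/(\omega_R\ell_R)$. Define
$$
\widehat G=G+\sum_R\chi_R(F_R-G).
$$
On these squares, \eqref{approx} gives
$$
|\widehat G-A_R|\le C_Mc_R\ell_R|f(z_R)|,\qquad
|\nabla(\widehat G-A_R)|\le C_M\eta|f(z_R)|.
$$
If $\eta$ is small, the dilatation of $\widehat G$ is at most $1/2$ there. On the remaining squares, $\widehat G=G$. By Lemma \ref{degree}, $\widehat G$ is a quasiconformal extension of $\gamma_w$, so its dilatation on $\U$ represents $[\mu]$.

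In each modified square, $\widehat G$ equals the holomorphic function $F_R$ outside a set of hyperbolic area $\lesssim\omega_R/\eta$. Since $\omega\in\ell^1$, the dilatation vanishes outside a set of finite hyperbolic area. Such a Beltrami coefficient is $p$-integrable for every $p>0$. Conversely, a $p$-integrable Beltrami coefficient with $p\le1$ is integrable, because $|\mu|\le|\mu|^p$.
\end{proof}

\begin{thebibliography}{FVW}
\bibitem[AB]{AB} V. Alberge and M. Brakalova, On smoothness of the elements of some integrable Teichm\"uller spaces, Math. Rep. (Bucur.) 23 (2021), 95--105.
\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane, Princeton Univ. Press, 2009.
\bibitem[BA]{BA} A. Beurling and L.V. Ahlfors, The boundary correspondence under quasiconformal mappings, Acta Math. 96 (1956), 125--142.
\bibitem[Bi]{Bi} C.J. Bishop, Weil--Petersson curves, $\beta$-numbers, and minimal surfaces, Ann. of Math. 202 (2025).
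\bibitem[Bl]{Bl} S. Blatt, Boundedness and regularizing effects of O'Hara's knot energies, J. Knot Theory Ramifications 21 (2012), 1250010.
\bibitem[CM]{CM} R.R. Coifman and Y. Meyer, Lavrentiev's curves and conformal mappings, Institut Mittag-Leffler, Report No.~5, 1983.
\bibitem[Cu]{Cu} G. Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 267--279.
\bibitem[Dy1]{Dy1} E.M. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60 (1993), 45--70.
\bibitem[Dy2]{Dy2} E.M. Dyn'kin, Estimates for asymptotically conformal mappings, Ann. Acad. Sci. Fenn. Math. 22 (1997), 275--304.
\bibitem[FVW]{FVW} S. Fan, F. Viklund and Y. Wang, On the Loewner energy of a welding homeomorphism, arXiv:2604.16737.
\bibitem[Gu]{Gu} H. Guo, Integrable Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 47--58.
\bibitem[He]{He} J. Heinonen, Lectures on Analysis on Metric Spaces, Springer, 2001.
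\bibitem[Le]{Le} O. Lehto, Univalent Functions and Teichm\"uller Spaces, Springer, 1987.
\bibitem[MY]{MY} G. Martin and C. Yao, Integrable distortion I: Weil--Petersson circle homeomorphisms and the Schoen conjecture, arXiv:2610.25580.
\bibitem[Ma]{Ma} K. Matsuzaki, Integrable Teichm\"uller spaces for analysis on Weil--Petersson curves, arXiv:2508.20341.
\bibitem[MW]{MW} K. Matsuzaki and H. Wei, Analytic Besov functions, pre-Schwarzian derivatives, and integrable Teichm\"uller spaces, arXiv:2406.13917.
\bibitem[Pe]{Pe} V.V. Peller, Hankel Operators and Their Applications, Springer, 2003.
\bibitem[Se]{Se} S. Semmes, Quasiconformal mappings and chord-arc curves, Trans. Amer. Math. Soc. 306 (1988), 233--263.
\bibitem[Sh]{Sh} Y. Shen, Weil--Petersson Teichm\"uller space, Amer. J. Math. 140 (2018), 1041--1074.
\bibitem[SW]{SW} Y. Shen and L. Wu, Weil--Petersson Teichm\"uller space III: dependence of Riemann mappings for Weil--Petersson curves, Math. Ann. 381 (2021), 875--904.
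\bibitem[TT]{TT} L. Takhtajan and L.P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no.~861.
\bibitem[TS]{TS} S. Tang and Y. Shen, Integrable Teichm\"uller space, J. Math. Anal. Appl. 465 (2018), 658--672.
\bibitem[Tu]{Tu} P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 89--94.
\bibitem[WM]{WM} H. Wei and K. Matsuzaki, Parametrization of the $p$-Weil--Petersson curves: holomorphic dependence, arXiv:2111.14011.
\bibitem[WM1]{WM1} H. Wei and K. Matsuzaki, The $p$-integrable Teichm\"uller space for $p\geqslant1$, arXiv:2210.04720.
\end{thebibliography}

\end{document}
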